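\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Emb}{Emb}

\begin{document}

\title{Bounded Expansion and the Limits of Constant Time Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a class with bounded expansion, the weighted number of copies of a fixed graph can be maintained in constant time per change of a weight. We prove that no other class of graphs has this property. The lower bound holds in the cell probe model and uses no complexity hypothesis. It allows amortization, zero-error randomization and unlimited preprocessing. We also show that an arbitrary class, sparse or dense, admits constant time updates for all weighted first order counting queries if and only if it is a transduction of a class with bounded expansion. Finally, a class closed under subgraphs has bounded expansion if and only if every fixed pattern can be detected in it by branching programs of linear length and bounded width.
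\end{abstract}

\maketitle

\section{Introduction}

Ne\v set\v ril and Ossona de Mendez \cite{GradI,GradII} introduced classes with bounded expansion and decomposed their members into overlapping pieces of small tree-depth. They deduced that the copies of a fixed graph can be counted in linear time in such a class. The same decompositions later gave linear time algorithms for all first order properties, and data structures which follow changes of the input \cite{DKT,DT}. In particular, Toru\'nczyk \cite{Tor} showed that a weighted first order count over a ring can be maintained in constant time per change of a weight.

One would like to know whether bounded expansion is the true reason for these results, or only a convenient hypothesis. For the larger family of nowhere dense classes there is a conditional answer. Among classes closed under subgraphs, they are those on which first order model checking is fixed parameter tractable \cite{DKT,GKS}, and there are related dichotomies for counting \cite{BGMR}. Conditional lower bounds are also known for particular patterns when finitely many grads are bounded \cite{PPS}, and for updates in unrestricted databases \cite{BKS}. These arguments encode a hard instance in a graph built for that purpose. A given class with unbounded expansion need not contain such graphs: its degrees may grow arbitrarily slowly, its girth may be large, and it may be very irregular.

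We show that bounded expansion is nevertheless an exact algorithmic boundary, and we do so unconditionally. Weighted subgraph counts can be maintained in constant time on a class if and only if the class has bounded expansion (Theorem~\ref{th:sub}). For first order counts with weights on the vertices, the exact condition is structurally bounded expansion (Theorem~\ref{th:fo}). No closure property of the class is assumed, and the data structure may depend on the graph in any way. As far as we know, these are the first unconditional characterizations of the two notions by computational complexity.

In both theorems the sufficiency was known, and our contribution is the necessity. Its core is Lemma~\ref{lem:dense}: \emph{every} graph of large average degree contains a hard instance. We use the information transfer method of P\u atra\c scu and Demaine \cite{PD}, which descends from the chronogram method of Fredman and Saks \cite{FS}. That method needs many time scales at which operations depend on each other. We create these scales inside an arbitrary graph by a random thinning adapted to its degrees.

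Our results have two limitations. The weights in the dynamic lower bounds fill a memory word, and we claim nothing for $0/1$ weights. For the static problem we obtain a converse only when the working memory is bounded (Theorem~\ref{th:bp}). We prove no superlinear lower bound for unrestricted static algorithms.

Section~\ref{sec:grad} recalls the classes involved, and Section~\ref{sec:basics} gives the model and the upper bound. The lower bound is proved in Section~\ref{sec:lower} and applied in Sections~\ref{sec:sub} and~\ref{sec:fo}. Section~\ref{sec:bp} treats the static problem.

\section{Grads, subdivisions and transductions}
\label{sec:grad}

Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and call $\|G\|/|G|$ its \emph{density}. Logarithms are binary. We often use that a graph of density at least $2d$ has a bipartite subgraph of minimum degree at least $d$.

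\begin{definition}
The \emph{grad} $\nabla_r(G)$ is the largest density of a graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. A class has \emph{bounded expansion} if each $\nabla_r$ is bounded on it.
\end{definition}

Let $F^{[\ell]}$ be obtained from $F$ by replacing every edge by a path with $\ell$ edges. Let $s_\ell(G)$ be the largest density of a graph $F$ such that $F^{[\ell]}$ is a subgraph of $G$. Dvo\v r\'ak bounded the grads in terms of shallow subdivisions. After sorting the paths of a subdivision by length, his result reads as follows.

\begin{theorem}[Dvo\v r\'ak \cite{Dv}; see also {\cite[Chapter 4]{Sparsity}}]
\label{th:dv}
For every $r$ there is a polynomial $\pi_r$ such that $\nabla_r(G)\le\pi_r\bigl(\max_{\ell\le 2r+1}s_\ell(G)\bigr)$ for all $G$.
\end{theorem}

\subsection{Low tree-depth colorings}

A rooted forest on $V(G)$ is an \emph{elimination forest} of $G$ if every edge of $G$ joins a vertex to one of its ancestors.

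\begin{theorem}[Ne\v set\v ril and Ossona de Mendez \cite{GradI,GradII}]
\label{th:ltd}
Let $\cC$ have bounded expansion and let $p$ be fixed. Given $G\in\cC$, one can compute in linear time a vertex coloring with a bounded number of colors and, for each set of at most $p$ colors, an elimination forest of height at most $p$ of the subgraph they induce.
\end{theorem}

\subsection{Transductions}

A \emph{marking} $G^+$ of $G$ adds finitely many unary predicates to $G$. A \emph{transduction} is given by an integer $k$ and a first order formula. It takes $k$ disjoint copies of the input graph, together with the relation linking the copies of each vertex. It marks them arbitrarily, defines a new edge relation by the formula, and outputs any induced subgraph. A class $\cC$ \emph{transduces} a class $\mathcal D$ if one transduction produces every member of $\mathcal D$ from some member of $\cC$.

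This relation is transitive. Moreover, a formula about the output translates into a formula about a marking of the input, once we specify in which copy each free variable lies.

\begin{definition}[\cite{SBE}]
A class has \emph{structurally bounded expansion} if some class with bounded expansion transduces it.
\end{definition}

The \emph{half-graph} of order $N$ has two sides numbered $1,\dots,N$, and the left vertex $u$ is adjacent to the right vertex $v$ when $u\ge v$.

\section{Basics}
\label{sec:basics}

\subsection{Counters}

We use the cell probe model. For a word size $w$, put $q=2^w$. The memory has $q$ cells of $w$ bits each. A \emph{probe} reads one cell and may overwrite it. All other computation is free.

\begin{definition}
Let $P$ be a polynomial with integer coefficients. A \emph{counter} for $P$ keeps values in $\Z/q\Z$ for the variables of $P$, initially zero. An \emph{operation} gives a new value to one variable and returns the value of $P$ modulo $q$.

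The algorithm and the initial memory may depend arbitrarily on $P$, on $w$ and on a random string. The algorithm may also know how many operations have been performed. Any other information about earlier operations must be obtained by probes. Answers must always be correct.

A counter has \emph{cost} at most $t$ if, for some $t_0$, every sequence of $T$ operations takes at most $tT+t_0$ probes in expectation. We denote by $U(P)$ the infimum of these costs over all word sizes and all counters.
\end{definition}

A word RAM data structure with update time $t$ is a counter of cost $O(t)$. Substituting constants for some variables of $P$ cannot increase $U(P)$, since the corresponding operations can be performed in advance.

Two families of polynomials concern us. For graphs $H$ and $G$, let
\[
S_{H,G}=\sum_{H'\subseteq G,\ H'\cong H}\ \prod_{v\in V(H')}x_v\prod_{e\in E(H')}x_e .
\]
For a first order formula $\phi$ with $k$ free variables and a marked graph $G^+$, let
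\[
S_{\phi,G^+}=\sum_{G^+\models\phi(v_1,\dots,v_k)}x_{1,v_1}\cdots x_{k,v_k}.
\]

\subsection{Counting along elimination forests}
\label{sec:dp}

We spell out the standard dynamic programming, as we use it twice. Let $\cC$ have bounded expansion and let $G\in\cC$. Let $H$ have $p$ vertices, and orient its edges arbitrarily. Take weights in a commutative semiring $\Lambda$: a weight $x_v$ for each vertex of $G$, and a weight $x_{ab,uv}$ for each arc $ab$ of $H$ and each ordered pair $uv$ of adjacent vertices of $G$. Put $x_{ab,uv}=0$ for non-adjacent pairs, and
\[
\Emb_{H,G}=\sum_{f:V(H)\hookrightarrow V(G)}\ \prod_a x_{f(a)}\prod_{ab}x_{ab,f(a)f(b)} .
\]

Let $c$ be the coloring of Theorem~\ref{th:ltd}. We treat separately each of the boundedly many values $\gamma$ of $c\circ f$. Take the elimination forest for the colors used by $\gamma$, and join its roots to a new root $o$. A \emph{placement} is an injective partial map $\alpha$ from $V(H)$ to $V(G)$ with $c\circ\alpha=\gamma$ on its domain. For placements $\alpha,\beta$ with disjoint domains and images, let $\wt(\beta\mid\alpha)$ be the product of those factors above which are defined for $f=\alpha\cup\beta$ but not for $\alpha$.

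Consider the commutative $\Lambda$-algebra with basis $(e_A)_{A\subseteq V(H)}$ in which $e_Ae_{A'}=e_{A\cup A'}$ if $A$ and $A'$ are disjoint and joined by no edge, and $e_Ae_{A'}=0$ otherwise. For $v\ne o$ and a placement $\alpha$ into the proper ancestors of $v$, put
\[
M(v,\alpha)=\sum_\beta\wt(\beta\mid\alpha)\,e_{\operatorname{dom}\beta}.
\]
Here $\beta$ ranges over the placements into the subtree of $v$ whose domain avoids that of $\alpha$. For any node $v$ and a placement $\alpha$ into $v$ and its ancestors, let $\Pi(v,\alpha)$ be the product of $M(u,\alpha)$ over the children $u$ of $v$. No edge joins the subtrees of two children, so
\begin{equation}
\label{eq:dp}
M(v,\alpha)=\Pi(v,\alpha)+\sum_a\wt(a\mapsto v\mid\alpha)\ \iota_a\Pi\bigl(v,\alpha\cup\{a\mapsto v\}\bigr).
\end{equation}
The sum is over $a\notin\operatorname{dom}\alpha$ with $\gamma(a)=c(v)$, and $\iota_a$ is the linear map $e_A\mapsto e_{A\cup\{a\}}$. The contribution of $\gamma$ to $\Emb_{H,G}$ is the coefficient of $e_{V(H)}$ in $\Pi(o,\emptyset)$. Each node has only boundedly many placements $\alpha$.

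\begin{lemma}[cf.\ \cite{DT,Tor}]
\label{lem:upper}
Let $\cC$ have bounded expansion and let $H$ be fixed. Given $G\in\cC$, a word RAM can build in linear time a counter for $S_{H,G}$ with constant worst case time per operation.
\end{lemma}

\begin{proof}
Let $g$ be the number of automorphisms of $H$. Take $\Lambda=\Z/gq\Z$ and $x_{ab,uv}=x_{\{u,v\}}$. Then $\Emb_{H,G}=gS_{H,G}$, which determines $S_{H,G}$ modulo $q$. Store all the values $M$ and $\Pi$.

In each forest, a weight occurs in \eqref{eq:dp} at only one node: the vertex itself, or the lower end of the edge. When the weight changes, go from that node to the root and recompute the values $M$. At each parent, divide $\Pi$ by the old factor and multiply it by the new one. Division is possible because $e_\emptyset$ has coefficient $1$ in $M$, so that $(M-1)^{p+1}=0$.
\end{proof}

\section{Lower bounds for counters}
\label{sec:lower}

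\subsection{Theory}

For a bipartite graph $B$ with sides $L$ and $R$, put
\[
Q_B=\sum_{uv\in E(B)}x_ux_v .
\]
A \emph{triangular system} of size $s$ consists of vertices $u_1,\dots,u_s\in L$ and $v_1,\dots,v_s\in R$ such that $u_i$ is adjacent to $v_i$ and to no $v_{i'}$ with $i'>i$. The next lemma adapts the argument of \cite{PD} to variables which are refreshed at different rates.

\begin{lemma}
\label{lem:transfer}
Let $b\ge2$ be an integer and let $R_0,\dots,R_h$ be disjoint subsets of $R$. Draw $b^j$ vertices of $L$ uniformly and independently, and let $\rho_j$ be the expected size of a largest triangular system between the drawn vertices and $R_j$. Then, for every polynomial $\lambda$ of degree at most one,
\[
U(Q_B+\lambda)\ \ge\ \frac{\sum_j\rho_j\,b^{-j}}{12\bigl(2+\sum_j|R_j|\,b^{-j-1}\bigr)} .
\]
\end{lemma}

\begin{proof}
To \emph{query} $u\in L$, set $x_u$ to $1$ and then back to $0$. The difference between the two answers is $\sum_{v\in N(u)}x_v$ plus a constant depending only on $u$.

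Let $T$ be a multiple of $b^{h+1}$. We perform steps $\tau=0,\dots,T-1$. In step $\tau$, for every $j$ such that $b^{j+1}$ divides $\tau$, we give fresh independent uniform values to the variables of $R_j$. We then query a fresh uniformly random vertex of $L$. The total number of operations is
\begin{equation}
\label{eq:ops}
T\Bigl(2+\sum_j|R_j|\,b^{-j-1}\Bigr).
\end{equation}

A \emph{$j$-block} is an interval of $b^j$ steps starting at a multiple of $b^j$. Consider a probe in step $\tau$ to a cell last written in step $\tau'$. It has \emph{level} $j$ if $\tau$ and $\tau'$ lie in the same $(j+1)$-block but in different $j$-blocks. A probe has at most one level.

Let $W$ be a $j$-block which is not the first one in its $(j+1)$-block $W'$. Let $I$ be the set of cells which are written in $W'$ before $W$ and are probed in $W$. The first probe in $W$ to each cell of $I$ has level $j$. Let $X$ be the vector of values given to $R_j$ in the first step of $W'$. Fix the random string and all our random choices except $X$. This fixes the size $s$ of a largest triangular system between the vertices queried in $W$ and $R_j$. We claim that $\E|I|\ge s/6$, and we may assume $s\ge1$.

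The memory just before $W'$ does not depend on $X$, and neither do the operations requested in $W$. Take that memory, give the cells of $I$ the contents they have just before $W$, and run the operations of $W$. By induction on the probes, this reproduces the true execution. Thus the answers in $W$ are determined by the addresses and contents of the cells of $I$. Consequently at most $(q^2+1)^a\le q^{3a}$ sequences of answers occur with $|I|\le a$.

On the other hand, fix the coordinates of $X$ outside the triangular system. The answers then determine the remaining $s$ coordinates one after another. So every sequence of answers has probability at most $q^{-s}$. For $a=\lceil s/3\rceil-1$ we obtain
\[
\Pr(|I|\le a)\le q^{3a-s}\le 1/2 ,
\]
and $\E|I|\ge(a+1)/2\ge s/6$ as claimed.

For each $j$ there are at least $Tb^{-j}/2$ blocks $W$ of the kind considered. The expected number of probes is therefore at least $\frac{T}{12}\sum_j\rho_jb^{-j}$. Divide by \eqref{eq:ops} and let $T$ tend to infinity.
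\end{proof}

\subsection{The hard instances}

Half-graphs encode the partial sums problem, for which an optimal bound is known \cite{PD}. The following weaker one suffices here.

\begin{lemma}
\label{lem:half}
If $b\ge2$ and $B$ is the half-graph of order $b^{b+1}$, then $U(Q_B)\ge b/144$.
\end{lemma}

\begin{proof}
For $1\le j\le b$, let $R_j$ consist of the right vertices congruent to $j$ modulo $b^{b+1-j}$. These sets lie in different classes modulo $b$, and $|R_j|=b^j$. Consecutive elements $v<v'$ of $R_j$ define $b^j-1$ intervals $[v,v')$. Each contains one of the $b^j$ drawn vertices with probability at least $1-1/e$. The intervals which do so give a triangular system, hence $\rho_j\ge b^j/4$. In Lemma~\ref{lem:transfer} the numerator is at least $b/4$ and the denominator is $36$.
\end{proof}

In a general graph we build the sets $R_j$ by deleting edges. A vertex of $R_j$ should be adjacent to a fraction about $b^{-j}$ of $L$, while a vertex of $L$ should seldom have two neighbors in the same $R_j$.

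\begin{lemma}
\label{lem:dense}
Let $b\ge2$ be an integer. Every graph $F$ of density at least $2b^{b+1}$ has a bipartite subgraph $B$ such that $U(Q_B+\lambda)\ge b/720$ for all $\lambda$ of degree at most one.
\end{lemma}

\begin{proof}
Put $d=b^{b+1}$. Take a bipartite subgraph of minimum degree at least $d$, with sides $L$ and $R$ such that $|L|\ge|R|$. Keep exactly $d$ edges at every vertex of $L$. Then delete the vertices of $R$ of degree less than $d/2$, which removes at most $d|L|/2$ edges. Now the degrees in $L$ are at most $d$, and those in $R$ are at least $d/2\ge b^b$. The numbers $p_v=\deg(v)/|L|$, for $v\in R$, satisfy
\[
d/2\le\sum_{v\in R}p_v\le d .
\]

Let $J(v)$ be the set of the $b$ smallest integers $j$ with $p_vb^j\ge1$. These integers are non-negative. Each satisfies $p_vb^j<b^b$, and hence $b^j\le|L|$.

We treat the vertices $v\in R$ independently. For each $j\in J(v)$, the vertex $v$ is put in $R_j$ with probability $p_vb^j/(2d)$. These probabilities add up to at most $1/2$, and in the remaining case $v$ is deleted. If $v$ is put in $R_j$, each edge at $v$ is kept independently with probability $1/(p_vb^j)$. Let $B$ be the resulting graph. For every edge $uv$ and every $j$,
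\begin{equation}
\label{eq:edge}
\Pr\bigl(v\in R_j\text{ and }uv\in E(B)\bigr)\le\frac1{2d}.
\end{equation}

Fix $v$ and $j\in J(v)$, and condition on $v\in R_j$. Put $\sigma=b^j$ and draw $u_1,\dots,u_\sigma$ from $L$. Let $Z$ be the number of indices $i$ with $u_iv\in E(B)$. Each index is counted with probability $1/\sigma$, so $\E Z=1$. Distinguishing whether $u_i=u_{i'}$, we see that two different indices are both counted with probability at most
\[
\frac1{\sigma^2}+\frac1{\sigma|L|}\le\frac2{\sigma^2}.
\]
Thus $\E Z^2\le3$, and $\Pr(Z>0)\ge1/3$ by the Cauchy--Schwarz inequality.

If $Z>0$, take the first $u_i$ adjacent to $v$ in $B$. Its choice is independent of the treatment of the other vertices of $R$. By \eqref{eq:edge}, it has a second neighbor in $R_j$ with probability at most $1/2$. So, with probability at least $1/6$, the vertex $v$ is the only neighbor in $R_j$ of some drawn vertex. The vertices $v$ with this property, together with their witnesses, form a triangular system. Averaging over $B$, we get $\E\rho_j\ge\E|R_j|/6$.

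Finally,
\[
\E\sum_j|R_j|\,b^{-j}=\frac b{2d}\sum_vp_v\in\Bigl[\frac b4,\frac b2\Bigr].
\]
In Lemma~\ref{lem:transfer} the numerator therefore has expectation at least $b/24$, and the denominator has expectation at most $30$. For some outcome their ratio is at least $b/720$.
\end{proof}

\section{Application to counting subgraphs}
\label{sec:sub}

Edge weights let us select any subgraph of the host, and paths let us see through a subdivision.

\begin{lemma}
\label{lem:path}
Let $H$ be the path with $\ell\ge1$ edges and let $b\ge2$ be an integer. If $s_\ell(G)\ge2b^{b+1}$, then $U(S_{H,G})\ge b/720$.
\end{lemma}

\begin{proof}
Take $F$ of density $s_\ell(G)$ with $F^{[\ell]}\subseteq G$, and let $B\subseteq F$ be given by Lemma~\ref{lem:dense}. Give weight $1$ to the edges and the subdividing vertices of $B^{[\ell]}$, and weight $0$ to everything outside $B^{[\ell]}$. A path with $\ell$ edges in $B^{[\ell]}$ contains at most two vertices of $B$. It contains two exactly when it replaces an edge of $B$. So $S_{H,G}$ becomes $Q_B+\lambda$, where $\lambda$ has degree at most one.
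\end{proof}

By Theorem~\ref{th:dv}, for fixed $r$ and large $\nabla_r(G)$, some path $H$ with at most $2r+1$ edges therefore satisfies
\begin{equation}
\label{eq:grad}
U(S_{H,G})=\Omega_r\left(\frac{\log\nabla_r(G)}{\log\log\nabla_r(G)}\right).
\end{equation}

\begin{theorem}
\label{th:sub}
For any class of graphs $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ has bounded expansion.
\item For every graph $H$, a word RAM can build in linear time, from $G\in\cC$, a counter for $S_{H,G}$ with constant worst case time per operation.
\item For every path $H$, the numbers $U(S_{H,G})$ with $G\in\cC$ are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} shows that (1) implies (2), which implies (3). By \eqref{eq:grad}, (3) implies (1).
\end{proof}

\begin{example}
The usual deletion argument gives, for large $n$, a graph $G_n$ with $n$ vertices, girth greater than $g=\lceil\log\log n\rceil$ and density $\Omega(n^{1/g})$. Since the girth tends to infinity, these graphs form a nowhere dense class, and even one of locally bounded tree-width. Yet Lemma~\ref{lem:path} gives
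\[
U(S_{K_2,G_n})=\Omega\bigl(\log n/(\log\log n)^2\bigr).
\]
\end{example}

\section{First order counting problems}
\label{sec:fo}

When only vertices carry weights, dense classes may be easy too. The positive side rests on the following result.

\begin{theorem}[Toru\'nczyk \cite{Tor}]
\label{th:tor}
Let $\cC$ have bounded expansion and let $\phi$ be a first order formula. For markings $G^+$ of graphs in $\cC$, the value of $S_{\phi,G^+}$ in a commutative ring can be maintained in constant time per change of a variable, after linear time preprocessing. Ring operations are counted at unit cost.
\end{theorem}

For the converse we must find one of our two hard instances in every class which does not have structurally bounded expansion. Call a class \emph{tame} if it transduces neither the class of all half-graphs, nor a class of graphs $F^{[2]}$ in which $F$ has unbounded density. Every class transduced by a tame class is tame.

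For $A\subseteq V(G)$, let $\cF(A)=\{N(v)\cap A:v\in V(G)\}$. A class has \emph{linear neighborhood complexity} if $|\cF(A)|/|A|$ is bounded over its graphs and all non-empty $A$. We rely on two known theorems.

\begin{theorem}[Dreier, Gajarsk\'y and Pilipczuk \cite{DGP}]
\label{th:dgp}
Suppose that $\cC$ does not transduce the class of all half-graphs, and that every class transduced by $\cC$ has linear neighborhood complexity. Then $\cC$ has structurally bounded expansion.
\end{theorem}

\begin{theorem}[K\"uhn and Osthus \cite{KO}]
\label{th:ko}
For all $k$ and $s$, every graph of sufficiently large density with no $K_{s,s}$ subgraph contains an induced copy of $F^{[2]}$ for some $F$ of density at least $k$.
\end{theorem}

\subsection{Neighborhoods in tame classes}

Excluding half-graphs under transductions already gives $|\cF(A)|\le|A|^{1+o(1)}$ \cite{DEMMPT}. We need a linear bound, so our argument may lose only constant factors.

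\begin{lemma}
\label{lem:bip}
Let $\mathcal B$ be a tame class of bipartite graphs and let $s$ be an integer. There is $c$ such that, for every $B\in\mathcal B$ with sides $L$ and $R$:
\begin{enumerate}
\item if $B$ has no $K_{s,s}$ subgraph, then $\|B\|\le c|B|$;
\item the vertices of $L$ of degree at most $s$ have at most $c|R|+1$ different neighborhoods.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{th:ko}. For the second, let $\Gamma$ be the graph on $R$ in which two vertices are adjacent if they have a common neighbor of degree at most $s$. Choose one such witness for each edge.

Given a non-empty $R'\subseteq R$, select each of its vertices independently with probability $1/2$. An edge of $\Gamma[R']$ \emph{survives} if its ends are exactly the selected neighbors of its witness. This has probability at least $2^{-s}$. Let $F$ consist of the selected vertices and the surviving edges. These edges have different witnesses, so $B$ contains an induced $F^{[2]}$. By tameness the density of $F$ is bounded, and hence so is that of $\Gamma[R']$.

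Thus $\Gamma$ is $c'$-degenerate for a constant $c'$. It has at most $2^{c'}|R|+1$ cliques, counting the empty one. Each neighborhood under consideration is a clique of $\Gamma$.
\end{proof}

The \emph{distance} between two sets is the size of their symmetric difference. A family is \emph{$k$-separated} if its members are at pairwise distance greater than $k$.

\begin{lemma}
\label{lem:sep}
Let $\cC$ be tame. For every integer $k\ge0$ there is $m_k\ge1$ with the following property. If $G\in\cC$ and $\emptyset\ne A\subseteq V(G)$, then every $\cG\subseteq\cF(A)$ has a $k$-separated subfamily $\cS$ with $|\cG|\le m_k(|\cS|+|A|)$.
\end{lemma}

\begin{proof}
Take $m_0=1$. For $k\ge1$, induction reduces the claim to the case where $\cG$ is $(k-1)$-separated. Let $\cS$ be a maximal $k$-separated subfamily. Form a bipartite graph $B$ on disjoint copies of $\cG$ and $\cS$, joining sets at distance at most $k$. Every member of $\cG$ has a neighbor. The class $\cC$ transduces these graphs $B$: mark $A$, and mark one vertex representing each set.

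Suppose that distinct $X,X'\in\cG$ have a common neighbor $Y$, and put $D=X\triangle X'$. Then $|D|\ge k$ and
\[
|D|+2\,|(X\triangle Y)\setminus D|=|X\triangle Y|+|X'\triangle Y|\le2k .
\]
Hence $|D|\le2k$, and outside $D$ the set $Y$ differs from $X$ in at most $k/2$ elements. Two common neighbors which agree on $D$ are thus at distance at most $k$, so they are equal. It follows that $X$ and $X'$ have at most $4^k$ common neighbors.

By Lemma~\ref{lem:bip}(1) we have $\|B\|\le c|B|\le2c|\cG|$ for a constant $c$. At least half of the members of $\cG$ therefore have degree at most $4c$. Call them \emph{light}.

Extend $B$ to $B'$ by adding a copy of $A$ to the side $\cS$. Join $X\in\cG$ to $a\in A$ if $a\in X\triangle Y$ for some neighbor $Y$ of $X$ in $B$. Again $\cC$ transduces these graphs. A light set has degree at most $s=\lceil4c(k+1)\rceil$ in $B'$. At most $2^s$ light sets $X$ share a neighborhood in $B'$: after fixing $Y\in\cS$ in that neighborhood, $X\triangle Y$ is one of its subsets. Lemma~\ref{lem:bip}(2) now bounds the number of light sets by a constant times $|\cS|+|A|$.
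\end{proof}

In the other direction, separated families are small by Haussler's packing lemma \cite{Hau}. We need its dependence on the number of traces, so we recall Chazelle's proof (see \cite{Mat}).

\begin{lemma}
\label{lem:pack}
Let $D\ge1$ and $K\ge4D$. Let $\cS$ be a $K$-separated family of subsets of $A$, of VC-dimension at most $D$, with at most $d|A'|$ traces on every non-empty $A'\subseteq A$. Then $|\cS|\le\max(1,\,8Dd|A|/K)$.
\end{lemma}

\begin{proof}
Put $n=|A|$ and assume $|\cS|\ge2$. Then $K<n$, so $s=\lceil4Dn/K\rceil$ lies between $2$ and $n$. Choose distinct $a_1,\dots,a_s\in A$ uniformly at random, and consider the traces of $\cS$ on these elements, with their multiplicities. Join two traces which differ in one element by an edge, weighted by the smaller of the two multiplicities. This graph has an orientation with outdegrees at most $D$ \cite{Hau}, so its total weight is at most $D|\cS|$.

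Fix $a_1,\dots,a_{s-1}$. They divide $\cS$ into at most $d(s-1)$ classes. If $a_s$ splits a class of size $t$ into parts of sizes $t_1$ and $t_2$, then
\[
\E\min(t_1,t_2)\ge\E\,\frac{t_1t_2}t\ge\frac{(t-1)K}{2n}.
\]
By symmetry among the $a_i$, the expected total weight is at least $2D\bigl(|\cS|-d(s-1)\bigr)$. Hence $|\cS|\le2d(s-1)\le8Ddn/K$.
\end{proof}

Every non-empty family of sets has \emph{Littlestone dimension} at least $0$. It has dimension at least $j+1$ if, for some element $a$, the sets containing $a$ and the sets avoiding $a$ both form families of dimension at least $j$. This dimension is at least the VC-dimension. By a theorem of Shelah (see \cite[Lemma 6.7.9]{Hod}), for every $N$, the incidence graph of a family of sufficiently large Littlestone dimension contains an induced half-graph of order $N$.

\begin{lemma}
\label{lem:linear}
Every tame class $\cC$ has linear neighborhood complexity.
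\end{lemma}

\begin{proof}
As $\cC$ does not transduce all half-graphs, there is $D\ge1$ bounding the Littlestone dimension of all families $\cF(A)$ in its graphs. Given $G\in\cC$, choose a non-empty $A$ which maximizes $d=|\cF(A)|/|A|$, and put $N=d|A|$. By maximality, Lemma~\ref{lem:pack} applies to separated subfamilies of $\cF(A)$ with this value of $d$.

A \emph{$j$-cluster} is a subfamily of $\cF(A)$ with $2^j$ members and Littlestone dimension at least $j$. We construct constants $0<\varepsilon_j\le1$ and integers $\delta_j,d_j$, depending only on $\cC$ and $j$, such that the following holds:
\begin{quote}
if $d\ge d_j$, then there are at least $\varepsilon_jN$ disjoint $j$-clusters of diameter at most $\delta_j$.
\end{quote}
There is no $(D+1)$-cluster, so this proves $d<d_{D+1}$.

For $j=0$, take singletons. Given the constants for $j$, put
\[
k=2^{j+1}\delta_j,\qquad\eta=\frac{\varepsilon_j}{4m_k},\qquad K=\lceil8D/\eta\rceil,\qquad d_{j+1}=\max(d_j,\lceil1/\eta\rceil),
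\]
and suppose $d\ge d_{j+1}$. Choose a representative from each of the $j$-clusters. By Lemma~\ref{lem:sep}, the representatives contain a $k$-separated family $\cS$ with
\[
|\cS|\ge4\eta N-|A|\ge3\eta N .
\]
Form disjoint pairs of members of $\cS$ at distance at most $K$ for as long as possible. The remaining members are $K$-separated. Since $\eta N\ge1$, Lemma~\ref{lem:pack} shows that there are at most $\eta N$ of them. So we have formed at least $\eta N$ pairs.

Let $X,X'$ be such a pair. The members of each of their two clusters agree outside a set of at most $2^j\delta_j=k/2$ elements. As $|X\triangle X'|>k$, some element belongs to all sets of one cluster and to no set of the other. The union of the two clusters is therefore a $(j+1)$-cluster. We may take $\varepsilon_{j+1}=\eta$ and $\delta_{j+1}=K+2\delta_j$.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{th:fo}
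For any class of graphs $\cC$, the following are equivalent. Here $G^+$ ranges over the markings of graphs in $\cC$.
\begin{enumerate}
\item $\cC$ has structurally bounded expansion.
\item For every first order formula $\phi$, the polynomials $S_{\phi,G^+}$ have word RAM counters with $O(|G|)$ words and constant worst case time per operation.
\item For every first order formula $\phi$ with two free variables, the numbers $U(S_{\phi,G^+})$ are bounded.
\item $\cC$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $G$ be produced from a graph $G_0$ in a class with bounded expansion. Split $S_{\phi,G^+}$ according to the copies in which the free variables lie. This expresses it as a sum of boundedly many polynomials $S_{\psi,G_0^+}$ with renamed variables. Theorem~\ref{th:tor} gives (2), and (2) implies (3).

Assume that (4) fails, as witnessed by a transduction with $k$ copies. Let $\eta_{ij}(x,y)$ express, in the marked input, that the $i$th copy of $x$ and the $j$th copy of $y$ are adjacent in the output.

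Suppose first that all half-graphs are produced. Classify the numbers $u$ by the copies containing the left and the right vertex numbered $u$. For some $i$ and $j$ we obtain arbitrarily large half-graphs $B$ with left side in copy $i$ and right side in copy $j$. Setting all other variables to zero turns $S_{\eta_{ij},G^+}$ into $Q_B$. By Lemma~\ref{lem:half}, (3) fails.

Suppose next that graphs $F^{[2]}$ are produced with $F$ of unbounded density. Take a bipartite subgraph containing at least half of the edges of $F$. Classify its edges by the copies containing the left end, the subdividing vertex and the right end. For some triple $(i,h,j)$ we obtain bipartite graphs $F'$ of unbounded density. Let $B\subseteq F'$ be given by Lemma~\ref{lem:dense}. Mark by a new predicate $Z$ the vertices of the input whose $h$th copies subdivide the edges of $B$, and put
\[
\phi(x,y)=\exists z\,\bigl(Z(z)\wedge\eta_{ih}(x,z)\wedge\eta_{hj}(z,y)\bigr).
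\]
Keep the variables $x_{1,u}$ corresponding to vertices of $B$ on the left side of $F'$, and the variables $x_{2,v}$ corresponding to those on the right side. Set the others to zero. Then $S_{\phi,G^+}$ becomes $Q_B$, and again (3) fails. Thus (3) implies (4).

Finally assume (4). Every class transduced by $\cC$ is tame, so it has linear neighborhood complexity by Lemma~\ref{lem:linear}. Theorem~\ref{th:dgp} gives (1).
\end{proof}

\section{Linear time with bounded memory}
\label{sec:bp}

We return to the static detection problem of \cite{GradII}. Let $D_{H,G}$ be the Boolean function obtained by evaluating $\Emb_{H,G}$ in the Boolean semiring with all $x_v=1$. Its input lists, for each arc of $H$, the ordered pairs of adjacent vertices of $G$ allowed as its image. Its value says whether $H$ has an embedding which respects these lists.

A \emph{branching program} of length $T$ and width $W$ has $T+1$ layers of at most $W$ nodes, with a start node in the first layer. Each node of the last layer carries an output. Every other node reads one input bit and moves accordingly to a node of the next layer. This models an algorithm which knows $G$ in advance, reads its input $T$ times, and has a clock and $\log W$ bits of memory. For the lower bound we count subfunctions, following Ne\v ciporuk \cite{Nec}.

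\begin{theorem}
\label{th:bp}
A class $\cC$ closed under subgraphs has bounded expansion if and only if, for every $H$, the functions $D_{H,G}$ with $G\in\cC$ have branching programs of bounded width and length $O(\|G\|)$.
\end{theorem}

\begin{proof}
Suppose that $\cC$ has bounded expansion. For each $\gamma$ of Section~\ref{sec:dp}, evaluate \eqref{eq:dp} by a depth-first traversal of the forest. It suffices to remember the partial products $\Pi$ on the current root path and the input bits used at the current node. This takes boundedly many bits, and each input bit is read at most once for each $\gamma$.

Suppose that $\cC$ does not have bounded expansion. By Theorem~\ref{th:dv}, there is $\ell$ such that, for every $\delta\ge4$, the class contains $G=F^{[\ell]}$ for some bipartite $F$ of minimum degree at least $\delta$. Let $L,R$ be the sides of $F$ and put $m=\|F\|$. Let $H$ be the directed path with arcs $f_0,\dots,f_{\ell+1}$. Assume that $D_{H,G}$ has a program of width $W\ge2$ and length at most $cm$, where $W$ and $c$ do not depend on $\delta$.

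Associate with $u\in L$ the variables $x_{f_0,u'u}$, where $u'$ is a neighbor of $u$ in $G$. Likewise associate with $v\in R$ the variables $x_{f_{\ell+1},vv'}$. These are disjoint sets of at least $\delta$ variables each. For each $v\in V(F)$, let $y_v$ be an associated variable read by the fewest nodes. Altogether the $y_v$ are read by at most $Wcm/\delta$ nodes, which lie in $K\le Wcm/\delta$ layers.

Each $y_v$ refers to an edge of $G$ on the path replacing some edge $g_v$ of $F$. The set $E'=E(F)\setminus\{g_v:v\in V(F)\}$ has at least $m-2m/\delta\ge m/2$ elements. Let $E''\subseteq E'$. For $1\le i\le\ell$, allow as images of $f_i$ exactly the $i$th arcs of the paths replacing members of $E''$, directed from $L$ to $R$. Set all other variables to zero, except the $y_v$.

For $uv\in E''$, the arcs of $y_u$ and $y_v$ extend the path replacing $uv$ by two different new vertices, since $F$ is bipartite and $uv\notin\{g_u,g_v\}$. The restricted function is therefore
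\[
\bigvee_{uv\in E''}(y_u\wedge y_v).
\]
We obtain at least $2^{m/2}$ different functions in this way.

The nodes which read the variables $y_v$ do not depend on $E''$. To describe the restricted function it suffices to give the node reached in the first of the $K$ layers and, for each node of these layers and each value of a bit, the node reached in the next of them (or the output). There are at most $W^{2WK+1}$ such descriptions. Hence
\[
\frac m2\le\Bigl(\frac{2W^2cm}{\delta}+1\Bigr)\log W .
\]
As $m\ge\delta$, this is false for large $\delta$.
\end{proof}

\end{document}
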